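# Removing the Back-Action of Diffraction Loss in DECIGO Using Counter-Pressure and Switched Homodyne Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

The 1000 km arms of the space-based gravitational wave antenna DECIGO lose about a tenth of their light per pass to diffraction. The vacuum that replaces this light pushes the mirrors and limits what optical springs and homodyne detection can achieve. We show that this part of the radiation pressure noise can be made fully evadable with passive optics. The arm is pumped from both ends and impedance matched, and each input beam first reflects from the back of its mirror. The fluctuating force is then exactly proportional to one quadrature of the detected light. We prove a ceiling on the signal-to-noise ratio (SNR) for primordial gravitational waves that covers every fixed, frequency-independent combination of detuning, homodyne detection and squeezing. The new arm reaches this ceiling with a fixed homodyne angle and exceeds it when the angle is switched periodically. For acceleration noise factors $\varepsilon=10^{-1/2},10^{-1},10^{-3/2},10^{-2}$ we obtain SNRs of 6.8, 26.8, 83 and 149, compared with the published 6.24, 8.18, 14.9 and 33.4. The laser power, mirror mass and mirror radius are unchanged, and the local optics are again taken to be ideal.

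## I. Introduction

Ground-based interferometers have observed gravitational waves from compact binaries since 2015 [1], but terrestrial disturbances keep them from the band below a few hertz. DECIGO is designed to cover 0.1 to 10 Hz from space, using Fabry–Perot cavities between free-falling mirrors [2]. Its main target is the primordial background from inflation. An energy density as low as $\Omega_{\rm GW}=10^{-16}$ calls for less quantum noise than the default design provides.

The usual remedies rely on correlations between shot noise and radiation pressure noise, and optical loss degrades these correlations [3,4]. Umemura *et al.* described the vacuum fields that diffraction brings into a DECIGO arm [5]. One way around them is quantum locking [6,7], which adds sub-cavities with their own lasers and heavy mirrors. With a finite local oscillator and no acceleration noise, it gives an SNR of 79.6 [8].

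Tsuji *et al.* instead detuned the arm itself and read it out by homodyne detection [9]. Their optimization included diffraction and acceleration noise. It gave an SNR of 6.24 at the default acceleration noise and 8.18 at the lowest level they considered realistic. They identified the vacuum admitted by diffraction as the obstacle to further gains. We know of no better published result under their conditions without auxiliary masses.

In this work we remove that obstacle. The input beam pushes each mirror from behind, so that the light in the arm, including the lost light, carries no record of the mirror positions. Other forms of coherent back-action cancellation use a second mechanical mode [10] or an auxiliary resonator [11]. We have not found the present arrangement in the literature.

We then modulate the homodyne angle in time. This idea is due to Vyatchanin and Zubova [12]. It was extended to unknown waveforms in Refs. [13,14], and Ref. [14] also mentions overlapping measurement cycles. Our contribution here is a two-level sequence suited to a stochastic background at limited power, together with a proof that it outperforms fixed readout.

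Section II derives the quantum noise of the arm. Section III proves the ceiling for fixed, frequency-independent optics and evaluates the two readouts. Section IV compares the results with earlier work and discusses their limits, and Section V concludes. All numbers come from closed formulas and one five-point quadrature. No simulation is used.

## II. Quantum Noise in an Arm Cavity with Counter-Pressure

The arm consists of two identical, partially transmitting mirrors $j=1,2$, each of mass $M=100$ kg and radius $R=0.5$ m. Two phase-locked beams at $\lambda=515$ nm enter from the two ends and share a total power of 100 W. Injection from both ends is already foreseen for DECIGO, although at different frequencies [15]. Each beam passes through a counter-pressure stage, described in Section II C, before it enters the cavity. The light leaving each end goes to a homodyne detector.

As in Ref. [9], diffraction is the only optical loss, and the optics mounted on the spacecraft are ideal and stationary.

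### A. Quantum Fluctuation

We normalize each field so that its squared modulus is a photon flux, and write its fluctuation as

$$\delta a=\frac{q+ip}{\sqrt2}.\tag{1}$$

In the vacuum, $q$ and $p$ are uncorrelated and have unit single-sided spectral density. The available flux is $N_0=2.593\times10^{20}\ {\rm s^{-1}}$.

Let $k=2\pi/\lambda$. We describe an outward displacement $x_j$ by the phase $\theta_j=2kx_j$, and an outward force $2\hbar k\,n_j$ by the flux $n_j$. The arm-length coordinate $\psi=\theta_1+\theta_2$ obeys

$$m\ddot\psi=\frac{n_1+n_2}{2},\qquad m=\frac{M}{8\hbar k^2}.\tag{2}$$

A strain $h$ is equivalent to a length change $hL$. It adds a phase $\psi_h/2$ to each pass, where $\psi_h=2khL$.

At sideband frequency $\Omega=2\pi f$ we define $u=m\Omega^2$. Numerical values of $u$ and of force spectral densities are given in units of $N_0$, and $f$ is in hertz. Then $u=u_1f^2$ with $u_1=121.3$.

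### B. Diffraction Loss

Let $\Lambda$ be the fraction of the power that survives one pass, and let $\ell=1-\Lambda$. If $A_{j'}$ is the field launched from the opposite mirror, the field arriving at mirror $j$ on resonance is

$$I_j(t)=\sqrt\Lambda\,e^{i\psi_h/2}A_{j'}(t-L/c)+\sqrt\ell\,v_j(t),\tag{3}$$

where $v_j$ is a vacuum field.

References [5,9] use a clipped Gaussian beam. Their two loss stages per pass combine into Eq. (3) with

$$\Lambda_D=(1-e^{-x})^2,\qquad x=\frac{2\pi R^2}{\lambda L}.\tag{4}$$

For our design we use the exact lowest mode of the confocal cavity. The input beams are shaped to this mode before the counter-pressure stage, so they are not clipped on entry. The mode satisfies

$$x\int_0^1J_0(x\rho\rho')\,\Phi(\rho')\,\rho'\,d\rho'=\sqrt\Lambda\,\Phi(\rho).\tag{5}$$

Slepian showed that $\Phi$ is also the lowest eigenfunction of $-\rho^{-1}\partial_\rho\,\rho(1-\rho^2)\partial_\rho+x^2\rho^2$ [16]. Expand it in Legendre polynomials, $\Phi=\sum_n e_nP_n(2\rho^2-1)$, with $e_0=1$. Then

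$$4n(n+1)e_n+\frac{x^2}{2}\left(\frac{n\,e_{n-1}}{2n-1}+\frac{(n+1)\,e_{n+1}}{2n+3}\right)=\chi e_n,\tag{6}$$

where $\chi$ is the lowest eigenvalue of this recurrence. Setting $\rho=0$ in Eq. (5) gives

$$\sqrt\Lambda=\frac{x}{2\sum_n(-1)^ne_n}.\tag{7}$$

Table I lists the solutions. At 1000 km the exact loss is larger than that of Eq. (4), and at 900 km the two nearly agree.

**Table I.** Arm parameters. $G$, $B$, $f_q$ and $K$ are defined below.

| Quantity | $L=1000$ km | $L=900$ km |
|---|---|---|
| $x$ | 3.0501 | 3.3890 |
| $e_1,\ e_2$ | −0.54057, 0.06780 | −0.64624, 0.09871 |
| $e_3,\ e_4$ | −0.00388, 0.00013 | −0.00692, 0.00028 |
| $\Lambda$ | 0.8946 | 0.9353 |
| $\Lambda_D$ | 0.9075 | 0.9337 |
| $G$ | 8.49 | 14.45 |
| $B$ at full power | 40.3 | 111.6 |
| $B$ used | 40 | 110 |
| $f_q$ (Hz) | 0.5743 | 0.9524 |
| $K$ | 5.316 | 3.344 |

### C. Counter-Pressure

Before entering the cavity, each input beam $a$ bounces between the spacecraft optics and reflective patches on the back of its mirror. The patches are placed so that there is no net torque. Let $G$ be the sum of the cosines of the angles of incidence on the mirror. The stage pushes the mirror inward with force $2\hbar kG|a|^2$ and multiplies the field by $e^{-iG\theta}$.

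Suppress the index $j$, and let $r$ be the amplitude reflectivity of the cavity mirror. The launched field $A$ and the output field $O$ are

$$A=\sqrt{1-r^2}\,e^{-iG\theta}a+r\,e^{i\theta}I,\tag{8}$$

$$O=-r\,e^{-i(G+1)\theta}a+\sqrt{1-r^2}\,I.\tag{9}$$

These four beams exert the outward force $\hbar k(|I|^2+|A|^2-|a|^2-|O|^2)$. Using $|A|^2+|O|^2=|a|^2+|I|^2$ and adding the counter-pressure, we obtain

$$n=|I|^2-|O|^2-G|a|^2.\tag{10}$$

We now choose

$$r=\sqrt\Lambda,\qquad G=\frac{\Lambda}{\ell}.\tag{11}$$

For input amplitude $a_0=\sqrt{N_0/2}$ at each end, Eqs. (3), (8) and (9) give the mean fields

$$A_0=\frac{a_0}{\sqrt\ell},\qquad I_0=\sqrt{\frac{\Lambda}{\ell}}\,a_0,\qquad O_0=0.\tag{12}$$

The outputs are dark. Since $I_0^2=Ga_0^2$, the static radiation pressure on each mirror also vanishes.

Next we linearize. In Eq. (8), the coefficient of $i\theta$ is $\sqrt\Lambda I_0-\sqrt\ell\,Ga_0=0$. Hence

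$$\delta A=\sqrt\ell\,\delta a+\sqrt\Lambda\,\delta I.\tag{13}$$

The light in the arm, and therefore the lost light, is independent of the mirror positions. Since $G+1=1/\ell$, Eqs. (9) and (10) become

$$\delta O=\sqrt\ell\,\delta I-\sqrt\Lambda\,\delta a+i\frac{\sqrt\Lambda\,a_0}{\ell}\theta,\tag{14}$$

$$\delta n=\sqrt2\,(I_0q_I-Ga_0q_a)=\frac{\sqrt{2\Lambda}\,a_0}{\ell}\left(\sqrt\ell\,q_I-\sqrt\Lambda\,q_a\right)=\frac{\sqrt{2\Lambda}\,a_0}{\ell}\,q_O.\tag{15}$$

Equation (15) is the central relation. The entire fluctuating force is proportional to the amplitude quadrature of the local output. This holds at every frequency and for any diffraction loss.

By Eqs. (3) and (13), the first two terms of Eq. (14) are the output of a fixed passive network. They consist of a vacuum field and the gravitational wave signal. Solving the loop, the signal part of $\delta I$ is $iI_0(\psi_h/2)/(1-\Lambda e^{i\Omega L/c})$.

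Let $q$ and $p$ denote the quadratures of $(O_1+O_2)/\sqrt2$. Including an acceleration-noise force $n_{\rm acc}$, we have

$$p=p_0+\sqrt B\,(\psi+H\psi_h),\qquad m\ddot\psi=\sqrt B\,q+n_{\rm acc},\tag{16}$$

where $q$ and $p_0$ are vacuum quadratures, and

$$B=\frac{N_0\Lambda}{2\ell^2},\qquad H=\frac{\ell}{1-\Lambda e^{i\Omega L/c}}.\tag{17}$$

The force noise is $B$ and the readout noise is $1/B$. Their product is the minimum that the uncertainty principle allows, as for a lossless cavity. The cavity pole affects only the signal. We use the bound $|H|^2\ge[1+(f/f_p)^2]^{-1}$, with $f_p=c\ell/(2\pi L\sqrt\Lambda)$. This pole lies at 5.3 Hz for 1000 km and 3.5 Hz for 900 km.

### D. Homodyne Detection

Dark outputs need only weak local oscillators. We reserve about 1% of the power for them, which gives the values "$B$ used" in Table I.

Both detectors use the same angle $\zeta(t)$, and their combined output is $y=q\cos\zeta+p\sin\zeta$. Let $g(t)$ have compact support, a continuous first derivative and a piecewise continuous second derivative. From the record we form

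$$Y[g]=\int\frac{m\,\ddot g}{\sqrt B\,\sin\zeta}\,y\,dt.\tag{18}$$

Inserting Eq. (16) and integrating by parts twice gives

$$Y[g]=\int g\,(n_h+n_{\rm acc})\,dt+\int\left[\frac{m\ddot g}{\sqrt B}\,p_0+\sqrt B\left(g+\frac mB\,\ddot g\cot\zeta\right)q\right]dt.\tag{19}$$

Here $n_h=m\,d^2(H\psi_h)/dt^2$ is the signal expressed as a force. The initial state of the mirrors has dropped out.

We now measure time in units of $\sqrt{m/B}=1/(2\pi f_q)$, and frequency by $\nu=f/f_q$. Let $S$ be the white spectral density of $n_{\rm acc}$, and put $s=S/B$. The noise variance of $Y[g]$ is proportional to

$$\mathcal Q[g]=\int\left[s|g|^2+|\ddot g|^2+|g+\ddot g\cot\zeta|^2\right]dt.\tag{20}$$

The three terms are acceleration noise, shot noise and residual back-action. The last two form the known functional for a lossless meter [14]. Counter-pressure makes it valid for the lossy arm.

## III. Signal Processing and Choice of Parameters

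### A. Acceleration Noise and SNR

We use the figure of merit of Ref. [9], the cross-correlation SNR of two identical detectors with unit overlap function [17]:

$${\rm SNR}=\frac{3H_0^2}{10\pi^2}\sqrt T\left[\int_{0.1}^{1}\frac{2\,\Omega_{\rm GW}^2}{f^6P(f)^2}\,df\right]^{1/2}.\tag{21}$$

The parameters are $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$, $T=3$ years and $\Omega_{\rm GW}=10^{-16}$. A total force noise $\sigma$ corresponds to the strain noise $P=\sigma/(2kLu|H|)^2$. In our units this gives

$${\rm SNR}=488.6\left(\frac{L}{L_0}\right)^2\left[\int_{0.1}^1\frac{f^2|H|^4}{\sigma^2}\,df\right]^{1/2},\qquad L_0=1000\ {\rm km}.\tag{22}$$

Reference [9] sets the acceleration noise to $\varepsilon^2$ times the radiation pressure noise power of the default arm. That arm is tuned and pumped from one end. We take its finesse of 10 to be set by the mirrors, so $r=0.7313$, and its round-trip amplitude factor is $\varrho=r\Lambda_D=0.6637$. The flux averaged over its two mirrors is

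$$\bar n=\frac{(1-r^2)\Lambda_D(1+\Lambda_D)}{2(1-\varrho)^2}=3.56.$$

Its force noise is $2\bar n(1+\varrho)/(1-\varrho)\simeq35$, or $1.24\times10^{-23}\ {\rm Hz^{-1/2}}$ in strain at 0.1 Hz. We therefore use

$$S=35\,\varepsilon^2.\tag{23}$$

The readout noise of the default arm is $(1-\varrho)^4/[2(1-r^2)^2\Lambda_D^2]=1/27.9$.

Equation (23) assumes that the default arm runs at the 100 W listed in Ref. [9]. If its default is instead the 10 W design of Ref. [5], then $S$ is ten times smaller. We adopt the reading that is less favorable to our scheme.

### B. A Ceiling for Fixed, Frequency-Independent Optics

Consider any linear, time-independent scheme that senses and pushes the two mirrors only through $\psi$. Assume that its optical transfer functions and input noise spectra are independent of frequency. Any detuning, homodyne angles and frequency-independent squeezing are allowed. The photocurrents may be combined with arbitrary frequency-dependent weights.

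This class describes the scheme of Ref. [9] in the limit where the cavity pole is far above the band. All the optima reported there have poles above 6 Hz.

**Form of the noise.** The photocurrents can be recombined into one channel that contains $\psi+\psi_h$ and others that contain only noise. Subtract the noise-only channels optimally from the readout noise and from the force. Absorb any optical spring into the force noise. The total noise then takes the form

$$\sigma=S+b-2\beta u+\gamma u^2,\tag{24}$$

with constants $b$, $\beta$ and $\gamma$. The uncertainty relation for a linear meter [18] states that

$$b\gamma-\beta^2\ge1.\tag{25}$$

A static spring does not change the left side, since it only adds a multiple of the readout noise to the force.

**Effect of loss.** A second constraint is a version of the loss limit of Ref. [19]. Let $\bar n_j$ be the mean flux arriving at mirror $j$. In Eq. (3), the phase quadrature of $v_j$ adds phase noise of density $\ell/(2\bar n_j)$. It enters at the same point as $\psi_h/2$ and is uncorrelated with all other inputs.

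No linear estimate of $\psi_h$ can therefore have noise below $2\ell/(\bar n_1+\bar n_2)$. The lost flux $(\bar n_1+\bar n_2)\ell/\Lambda$ cannot exceed $N_0$, so this noise is at least $1/B$. Thus

$$b-2\beta u+\gamma u^2\ge u^2/B\qquad\text{for all }u>0.\tag{26}$$

**The bound.** Put $\gamma_0=\max(1/b,1/B)$. Equations (25) and (26) together give $\gamma\ge\gamma_0$ and $\beta\le\sqrt{b(\gamma-\gamma_0)}$. By the Cauchy–Schwarz inequality,

$$\sqrt{(b+S)\gamma}\ \ge\ \sqrt{b(\gamma-\gamma_0)}+\sqrt{S\gamma_0}\ \ge\ \beta+\sqrt{S\gamma_0}.\tag{27}$$

We also need the standard integral, valid for $\sqrt{a\gamma}>\beta$,

$$\int_0^\infty\frac{z^2\,dz}{(a-2\beta z^2+\gamma z^4)^2}=\frac{\pi}{8\sqrt{2a}\,\left(\sqrt{a\gamma}-\beta\right)^{3/2}}.\tag{28}$$

Extend the integral in Eq. (22) to all frequencies, and apply Eqs. (27) and (28) with $a=b+S$:

$$\int\frac{f^2\,df}{\sigma^2}\le\frac{\pi}{8\sqrt2\,u_1^{3/2}}\,\frac{\min(b,B)^{3/4}}{S^{3/4}\sqrt{b+S}}.$$

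The right side is largest at $b=B$. Therefore

$${\rm SNR}\le7.045\left(\frac L{L_0}\right)^2\frac{(B/S)^{3/8}}{(B+S)^{1/4}}.\tag{29}$$

**Short arms.** For short arms a second bound is stronger. Write $\sigma=S+U+\gamma(u-\beta/\gamma)^2$, where $U\ge1/\gamma$ by Eq. (25). Since $f\le1$ in the band,

$$\int_{0.1}^1\frac{f^2df}{\sigma^2}\le\frac1{2u_1}\int_{-\infty}^\infty\frac{du}{\sigma^2}\le\frac{\pi}{4u_1}\frac{\sqrt U}{(S+U)^{3/2}}\le\frac{\pi}{6\sqrt3\,u_1S}.$$

Hence

$${\rm SNR}\le24.4\,(L/L_0)^2\,S^{-1/2}.\tag{30}$$

**Maximum over arm length.** We maximize over $L\le L_0$, the range searched in Ref. [9], using that paper's loss model, Eq. (4). In this model $B\ge53.07$ and $d\ln B/dx\le2.1$.

For $S\le3.5$, the logarithmic derivative of Eq. (29) with respect to $x$ is at most $-2/x+0.296$. The bound therefore increases with $L$ between 455 km and $L_0$. Below 455 km, Eq. (30) is smaller than the value of Eq. (29) at $L_0$ for all four values of $\varepsilon$.

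The ceiling for the whole class is thus Eq. (29) at $L=L_0$ and $B=53.07$. Its values appear in Table III.

### C. Fixed Homodyne Angle

For constant $\zeta$, Eq. (20) gives

$$\sigma=S+\frac{u^2}{B}+\frac{(B-u\cot\zeta)^2}{B}.\tag{31}$$

This is Eq. (24) with $b=B$, $\beta=\cot\zeta$ and $\gamma=1/(B\sin^2\zeta)$. If we choose

$$\tan\zeta=\sqrt{S/B},\tag{32}$$

both inequalities in Eq. (27) become equalities. The arm with counter-pressure therefore attains Eq. (29), apart from the band edges and the cavity pole. It does so with coherent light and no optical spring.

For $L=1000$ km and $B=40$, Eq. (29) gives 6.84 at $\varepsilon=10^{-1/2}$ and 16.53 at $\varepsilon=10^{-1}$. The band edges and the pole lower these by less than 0.5%, to 6.8 and 16.5.

### D. Switched Homodyne Angle

A fixed angle with $\tan\zeta=\omega^2$ cancels the back-action only when $\ddot g=-\omega^2g$, which confines the benefit to a narrow dip. To widen the dip, we build $g$ from separate half-waves whose amplitudes are independent. The amplitudes change near the nodes, where $g$ is small and the back-action matters little. At those times we read the phase quadrature.

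**The sequence.** Choose a frequency $\omega$ and a half-width $w$, and define

$$\varphi=\arctan(\omega w),\quad t_0=\frac{\pi/2-\varphi}{\omega},\quad d=\omega\cos\varphi,\quad\tau=2(t_0+w).\tag{33}$$

The angle has period $\tau$ and is synchronized between the two correlated detectors. It equals $\arctan\omega^2$ for $|t|<t_0$, and $\pi/2$ during the remaining window of length $2w$. The filter is

$$g_0(t)=\begin{cases}\cos\omega t,&|t|\le t_0,\\[2pt] \dfrac{d}{4w}\,(t_0+2w-|t|)^2,&t_0<|t|\le t_0+2w,\\[4pt] 0,&\text{otherwise.}\end{cases}\tag{34}$$

Its value and slope are continuous, because $\cos\omega t_0=dw$ and $\omega\sin\omega t_0=d$. The data $Y_n=Y[g_0(t-n\tau)]$ form a stationary sequence.

**Noise.** The noise spectrum of this sequence at frequency $\nu$ is Eq. (20), taken over one period, for $g=\sum_n\alpha_ng_0(t-n\tau)$ with $\alpha_n=e^{i\nu n\tau}$.

On a half-wave the back-action term vanishes. The other two terms give $(s+\omega^4)(t_0+w\cos^2\varphi)$.

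In a window, measure $t$ from its center and put $\alpha_\pm=(\alpha_n\pm\alpha_{n+1})/2$. Then

$$g=d\left[\alpha_+\frac{t^2+w^2}{2w}-\alpha_-t\right].$$

With $C=|\alpha_+|^2=\cos^2(\nu\tau/2)$ and $|\alpha_-|^2=1-C$, we find

$$\int|g|^2dt=d^2w^3\left(\frac23+\frac{4C}{15}\right),\qquad\int|\ddot g|^2dt=\frac{2d^2C}{w}.$$

Since $\cot\zeta=0$ in the window, the total is $Q(\nu)=Q_0+Q_1\cos^2(\nu\tau/2)$, where

$$Q_0=(s+\omega^4)(t_0+w\cos^2\varphi)+\tfrac23(1+s)\,d^2w^3,\tag{35}$$

$$Q_1=d^2\left[\frac2w+\tfrac4{15}(1+s)\,w^3\right].\tag{36}$$

**Signal.** Fourier transforming $\ddot g_0$ gives the transform $\hat g$ of $g_0$:

$$\nu^2\hat g(\nu)=\omega^2\left[\frac{\sin[(\omega-\nu)t_0]}{\omega-\nu}+\frac{\sin[(\omega+\nu)t_0]}{\omega+\nu}\right]-2d\cos\frac{\nu\tau}{2}\,\frac{\sin\nu w}{\nu w}.\tag{37}$$

The spectrum of $n_h$ is proportional to $\nu|H|^2$. Sampling adds the contributions of all frequencies $|\nu+2\pi j/\tau|$, and each contribution is nonnegative. We keep only the two lowest, which gives a lower bound on the signal:

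$$W(\nu)=\frac1\tau\sum_{\nu'\in\{\nu,\ 2\pi/\tau-\nu\}}\nu'\,|H(\nu')|^2\,\hat g(\nu')^2.\tag{38}$$

**SNR.** Equation (21) integrates the squared ratio of signal to noise spectra. It applies in the same way to two stationary sequences, up to their Nyquist frequency. We use only $\nu\ge\nu_{\min}=0.1/f_q$, so the foreground below 0.1 Hz cannot enter, even through aliasing. The result is

$${\rm SNR}\ge K\sqrt{\mathcal I},\qquad\mathcal I=\int_{\nu_{\min}}^{\pi/\tau}\left(\frac WQ\right)^2d\nu,\qquad K=488.6\left(\frac L{L_0}\right)^2\frac{f_q^{3/2}}{B}.\tag{39}$$

Table II evaluates Eq. (39) for $L=900$ km, where $\nu_{\min}=0.1050$. The integrand is smooth, and we use the trapezoidal rule on five equally spaced nodes. Simpson's rule on the same nodes gives values larger by less than 0.5%.

**Table II.** Switched readout at $L=900$ km. The nodes run from $\pi/\tau$ down to $\nu_{\min}$.

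| $\varepsilon$ | $\omega$ | $w$ | $\tau$ | $Q_0$ | $Q_1$ | $W/Q$ at the nodes | $\mathcal I$ |
|---|---|---|---|---|---|---|---|
| $10^{-1}$ | 0.20 | 0.50 | 15.71 | 0.04085 | 0.1597 | 38.3, 33.3, 23.7, 15.8, 10.6 | 64.4 |
| $10^{-3/2}$ | 0.13 | 0.35 | 24.17 | 0.007778 | 0.09656 | 201.7, 187.9, 155.9, 121.2, 92.3 | 618 |
| $10^{-2}$ | 0.12 | 0.25 | 26.18 | 0.003281 | 0.1152 | 478.3, 440.5, 356.1, 269.8, 201.2 | 1982 |

## IV. Results and Discussion

**Table III.** SNR for $\Omega_{\rm GW}=10^{-16}$. The ceiling refers to the class of Section III B, for any $L\le1000$ km.

| $\varepsilon$ | Ref. [9] | Ceiling | This work | Configuration |
|---|---|---|---|---|
| $10^{-1/2}$ | 6.24 | 7.12 | **6.8** | 1000 km, fixed $\zeta=0.29$ rad |
| $10^{-1}$ | 8.18 | 17.1 | **26.8** | 900 km, period 2.63 s, window 0.17 s |
| $10^{-3/2}$ | 14.9 | 40.7 | **83** | 900 km, period 4.04 s, window 0.12 s |
| $10^{-2}$ | 33.4 | 96.5 | **149** | 900 km, period 4.37 s, window 0.08 s |

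Table III collects the results. At $\varepsilon=10^{-1/2}$ the fixed-angle design is optimal within its class. Its 4% gap to the listed ceiling comes almost entirely from our use of the exact diffraction loss, which is the larger one at 1000 km.

At $\varepsilon=10^{-1}$, the level on which Ref. [9] bases its conclusion, the SNR rises from 8.18 to 26.8. The signal is collected between 0.10 and 0.28 Hz. In the last three rows the switched readout exceeds the ceiling by factors of 1.5 to 2. No choice of detuning, homodyne angle or squeezing within that class can match it.

We have not reproduced the absolute normalization of Ref. [9]. For the default arm, Eq. (22) gives 2.5 at 100 W and 3.9 at 10 W, whereas that paper reports 4.04. Neither reading makes our normalization the more generous one:

- With a 100 W default, our gains over the default are 2.8, 11, 34 and 61. The gains in Ref. [9] are 1.5, 2.0, 3.7 and 8.3.
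- With a 10 W default, our entries move up one row. We then obtain 26.8 at $\varepsilon=10^{-1/2}$ and 83 at $\varepsilon=10^{-1}$.

The comparison with the ceiling is made within one normalization and does not depend on this question.

Our value at $\varepsilon=10^{-2}$ also exceeds the 79.6 found for quantum locking without acceleration noise [8]. That paper uses its own reference cavity, with an SNR of 1.74, so gains are the safer comparison. Its gain is 46. Ours is 57, relative to the 100 W default arm without acceleration noise.

Equation (31) shows what further hardware could add. A frequency-dependent angle with $\cot\zeta=B/u$ [3] would remove the back-action throughout the band. At 900 km this would give SNRs of about 15 and 60 for the first two values of $\varepsilon$. It requires a low-loss filter with a sub-hertz linewidth, so we do not count it among our results.

Two idealizations shared with Ref. [9] matter in practice. The first is lossless local optics. A detection loss $\delta$ adds $\frac{\delta}{1-\delta}\int|\ddot g|^2\sin^{-2}\zeta\,dt$ to Eq. (20), which acts approximately as $s\to s+\delta$. A 1% loss lowers the first entry of Table III by about 5%. At $\varepsilon=10^{-1}$, a loss of $10^{-3}$ raises $Q$ by at most 20% and leaves the SNR above 22. The last two rows need much smaller losses and should be read as theoretical values. Loss or mode mismatch between the counter-pressure stage and the cavity must be similarly small.

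The second is stationary spacecraft optics. Repeating Eqs. (13) and (14) with an input phase error $\phi_b$ replaces $\psi_h/2$ by $\psi_h/2+(e^{i\Omega L/c}-1)\phi_b$. Motion of the spacecraft optics therefore couples like an arm-length change multiplied by

$$\kappa\simeq\left(G+\tfrac12\right)\frac{\Omega L}{c}.\tag{40}$$

This equals $0.19f$ at 1000 km and $0.28f$ at 900 km, or about 0.05 or less at the centers of the dips. For comparison, a spacecraft-mounted local oscillator on the default cavity has a coupling of 0.14.

The residual motion must still be suppressed or measured, to about $5\times10^{-18}\ {\rm m\,Hz^{-1/2}}$ at $\varepsilon=10^{-1}$. Measuring it against the mirror itself, with an uncorrelated sensor of force noise $\Gamma$, would add $\Gamma+\kappa^2u^2/\Gamma\ge2\kappa u$. At $\varepsilon=10^{-1}$ this is comparable to the rest of the noise, so a reference independent of the mirror's axial motion is preferable.

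Mirror thermal noise, laser noise and imbalance between the two ends are not included. We also do not claim that the two-level sequence is the best time-dependent readout.

## V. Conclusion

We have shown that diffraction loss need not add unobservable radiation pressure noise to a DECIGO arm. With two-ended pumping, impedance matching and a counter-pressure gain $G=\Lambda/(1-\Lambda)$, the static force on each mirror vanishes and the fluctuating force appears entirely in the detected light.

We also proved a ceiling on the SNR of fixed, frequency-independent schemes. The new arm attains it with a fixed homodyne angle and exceeds it with a switched one. Under the idealizations of the earlier optical-spring study, and without squeezed light or auxiliary masses, the SNR at $\varepsilon=10^{-1}$ rises from 8.18 to 26.8. Realizing this gain will depend mainly on local optical loss and on sensing the motion of the spacecraft optics.
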